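\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Rmk}[Def]{Remark}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Not}[Def]{Notation}
\newtheorem{Ass}[Def]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\title{Optimal convergence rates and well posedness for the Ensemble Kalman--Bucy Filter with correlated and degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} We study the Ensemble Kalman--Bucy filter (EnKBF) of Ertel and Stannat for correlated observation noise, allowing for unbounded Lipschitz observation functions. Its drift contains the inverse of the ensemble covariance. By an entropy estimate we show that the mean field equation is well posed without any nondegeneracy of the signal noise if the initial law has finite entropy. For general initial laws this is false. For the system of $M$ particles we give a condition that excludes a loss of rank of the ensemble. It covers ensembles smaller than the dimension, and it is exact for constant nondegenerate noise when $M$ exceeds the dimension. Finally we prove propagation of chaos at the optimal rate $M^{-1/2}$ and determine for which initial laws this rate holds for all models. It holds in probability if and only if the fourth moment is finite, and in every $L^p$ if and only if all exponential moments are finite.

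\tableofcontents

\section{Introduction}

Ensemble Kalman--Bucy filters (EnKBFs) estimate the state of a diffusion from noisy observations by running $M$ copies of it that are coupled through their empirical moments. They are the continuous time form of the method of Evensen \cite{Evensen}. For linear Gaussian models their behaviour for large $M$ is well understood \cite{DMT,BDM}. For nonlinear signals that are correlated with the observation noise, Ertel and Stannat \cite{ES} derived an EnKBF and proved well posedness of its mean field limit, well posedness of the particle system and propagation of chaos. This paper sharpens these three results.

Fix $T>0$. The $\R^d$-valued signal $X$ and the $\R^{d_y}$-valued observation $Y$ satisfy
\begin{align*}
\dd X_t=B_t(X_t)\dd t+C_t(X_t)\dd W_t+\tilde C_t\dd V_t,\qquad
\dd Y_t=H_t(X_t)\dd t+\Gamma_t\dd V_t,\quad Y_0=0,
\end{align*}
where $X_0$ and the standard Brownian motions $W,V$ are independent. The following is assumed throughout.

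\begin{Ass}\label{ass:standard}
All coefficients are Borel measurable and $R_t:=\Gamma_t\Gamma_t^\T$ is invertible. For some $L<\infty$ the maps $B_t,C_t,H_t$ are $L$-Lipschitz, and $B_t(0)$, $H_t(0)$, $C_t(x)$, $\tilde C_t$, $\Gamma_t$, $R_t^{-1}$ have norm at most $L$, for all $t$ and $x$. The law $\eta_0$ of $X_0$ has a finite second moment.
\end{Ass}

Multiplying $\dd Y_t$, $H_t$ and $\Gamma_t$ by $R_t^{-1/2}$, we may and do assume that $R_t=I$. Then $U:=\int\Gamma\,\dd V$ is a standard Brownian motion. We write
\begin{align*}
\beta:=(W,V),\quad \Sigma_t:=(C_t,\tilde C_t),\quad a_t:=\Sigma_t\Sigma_t^\T,\quad D_t:=\tilde C_t\Gamma_t^\T,\quad S_t:=D_tD_t^\T .
\end{align*}
Thus $a$ is the diffusion matrix of the signal, and $S$ is the part of it that is shared with the observation noise.

Let $(X^i_0,\beta^i)$, $i\geq1$, be independent copies of $(X_0,\beta)$, independent also of $(X_0,\beta)$. For $M\geq2$ the EnKBF is
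\begin{align}\label{enkbf}
\begin{split}
\dd X^i_t&=B_t(X^i_t)\dd t+\Sigma_t(X^i_t)\dd\beta^i_t+K^M_t\left(\dd Y_t-h^M_t\dd t\right)\\
&\phantom{=}-\frac12K^M_t\left(H_t(X^i_t)-h^M_t+D_t^\T(P^M_t)^+(X^i_t-x^M_t)\right)\dd t,\qquad i=1,\dots,M.
\end{split}
\end{align}
Here $x^M_t$ and $h^M_t$ are the averages of the $X^i_t$ and the $H_t(X^i_t)$, the superscript $+$ denotes the Moore--Penrose inverse, $K^M_t:=G^M_t+D_t$, and
\begin{align*}
P^M_t:=\frac1{M-1}\sum_{i=1}^M(X^i_t-x^M_t)(X^i_t-x^M_t)^\T,\qquad
G^M_t:=\frac1{M-1}\sum_{i=1}^M(X^i_t-x^M_t)H_t(X^i_t)^\T .
\end{align*}
The mean field EnKBF, driven by one such copy $(\bar X_0,\bar\beta)$, is
\begin{align}\label{mf}
\begin{split}
\dd\bar X_t&=B_t(\bar X_t)\dd t+\Sigma_t(\bar X_t)\dd\bar\beta_t+\bar K_t\left(\dd Y_t-\bar h_t\dd t\right)\\
&\phantom{=}-\frac12\bar K_t\left(H_t(\bar X_t)-\bar h_t+D_t^\T\bar P_t^+(\bar X_t-\bar m_t)\right)\dd t .
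\end{split}
\end{align}
With the subscript $Y$ denoting conditioning on the observations, $\bar m_t:=\E_Y[\bar X_t]$, $\bar h_t:=\E_Y[H_t(\bar X_t)]$, $\bar P_t:=\Cov_Y[\bar X_t]$, $\bar G_t:=\Cov_Y[\bar X_t,H_t(\bar X_t)]$ and $\bar K_t:=\bar G_t+D_t$. For linear $H$ these are the equations of \cite{ES}. Our results on \eqref{mf} use the following hypothesis.

\begin{Ass}\label{ass:main}
At least one of the following holds.
\begin{itemize}
\item[(A)] $D\equiv0$.
\item[(B)] $\eta_0$ has a density $\rho$ with finite entropy $\mathcal E(\rho):=-\int\rho\log\rho\,\dd x$.
\item[(C)] The covariance of $\eta_0$ is invertible, and there are $\alpha,t_0>0$ with $\lambda_{\min}(a_t(x))\geq\alpha$ for all $x$ and all $t\leq t_0$.
\end{itemize}
\end{Ass}

The sections of the paper and their relation to earlier work are as follows.
\begin{itemize}
\item In section \ref{sec:mf} we prove that \eqref{mf} is well posed under Assumption \ref{ass:main} (Theorem \ref{thm:mf}). The main theorem of \cite{ES} requires a linear $H$ and coefficients that are $C^1$ in time. In the correlated case it also requires an invertible $\bar P_0$ and a condition that makes $a-S$ uniformly positive definite on all of $[0,T]$. This is a special case of (C). Condition (B) holds for every bounded density and puts no restriction on the noise. Case (A) is essentially due to \cite{ES,Ertel}. We also show that an invertible $\bar P_0$ alone does not guarantee a solution.

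\item In section \ref{sec:particle} we study when $P^M$ keeps its rank, so that \eqref{enkbf} never meets its singularities (Theorem \ref{thm:particle}). For constant $S$, constant invertible $a$ and $M>d$, this happens almost surely if and only if $(M-d-2)a-(M-1)S$ is positive semidefinite. We also obtain well posedness for a range of ensemble sizes $M\leq d$, a case left open in \cite{ES}. This range is exact for isotropic noise.

\item In section \ref{sec:chaos} we prove propagation of chaos at the rate $M^{-1/2}$ (Theorem \ref{thm:chaos}), and show that neither the rate nor the moment conditions can be improved (Theorem \ref{thm:sharp}). For nonlinear signals, convergence without a rate was shown in \cite{LS,ES}, and a logarithmic rate for bounded coefficients in \cite{CNNR}. The strongest result known to us is that of Ertel \cite{Ertel}. It gives the rate of the law of large numbers, even for infinite dimensional signals, but only for uncorrelated noise and bounded $H$, which excludes linear observations. For rates in discrete time see \cite{LMT,JBHM}.
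\end{itemize}

We retain from \cite{ES} the boundedness of $C$ and, for $D\not\equiv0$, the invertibility of $\bar P_0$. Our constants depend on $T$. We do not know whether a density of infinite entropy would suffice in (B).

\begin{Not}
We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|_p$ for the norm of $L^p(\Prob)$, $\preceq$ for the order of symmetric matrices, and $\Sym A:=(A+A^\T)/2$. The letter $c$ denotes positive deterministic constants that may change from line to line. They may depend on the model, on $T$ and on the order of the moment considered, but not on $M$ unless we say so. We say that $\eta_0$ has all exponential moments if $\E e^{\lambda|X_0|}<\infty$ for every $\lambda>0$.
\end{Not}

\section{The mean field EnKBF for degenerate noise}\label{sec:mf}

We work on a product $\Omega^0\times\Omega^1$, where $\Omega^0$ carries $(X_0,\beta)$ and $\Omega^1$ carries its copies. As suggested in \cite{ES}, we realize $\E_Y$ as integration over $\Omega^1$.

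\begin{Def}
A solution of \eqref{mf} is a continuous process, adapted to the filtration of $(\bar X_0,\bar\beta,Y)$, that satisfies the equation and $\E_Y[\sup_t|\bar X_t|^2]<\infty$ almost surely.
\end{Def}

In particular $\bar m$ and $\bar P$ are continuous. In the next two subsections $\theta\leq T$ is a stopping time of $Y$ and $\bar X$ is a solution on $[0,\theta]$. Unless $D\equiv0$, we suppose that $\bar P$ is invertible on $[0,\theta]$. No constant will depend on $\theta$.

\subsection{Upper bounds for the moments}

Applying $\E_Y$ to \eqref{mf} gives $\dd\bar m_t=\E_Y[B_t(\bar X_t)]\dd t+\bar K_t(\dd Y_t-\bar h_t\dd t)$. Hence for almost every fixed $Y$ the centred process $\xi:=\bar X-\bar m$ solves an ordinary SDE on $\Omega^1$,
\begin{align}\label{centred}
\dd\xi_t=\left(b_t(\xi_t)-A_t\xi_t\right)\dd t+\Sigma_t(\bar m_t+\xi_t)\dd\bar\beta_t,
\end{align}
where $A_t:=\frac12\bar K_tD_t^\T\bar P_t^+$ and
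\begin{align*}
g_t(x):=H_t(\bar m_t+x)-\bar h_t,\qquad b_t(x):=B_t(\bar m_t+x)-\E_Y[B_t(\bar X_t)]-\tfrac12\bar K_tg_t(x).
\end{align*}
The range of $\bar G_t$ lies in that of $\bar P_t$. So on any interval on which $D^\T\bar P^+$ is bounded, It\^o's formula gives
\begin{align}\label{riccati}
\frac{\dd\bar P_t}{\dd t}=2\Sym\Cov_Y[B_t(\bar X_t),\bar X_t]+\E_Y[a_t(\bar X_t)]-\Sym\left(\bar K_t\bar K_t^\T\bar P_t^+\bar P_t\right).
\end{align}
The trace bound in the next lemma is the one used in \cite{ES,Ertel}.

\begin{Lemma}\label{lem:upper}
On $[0,\theta]$ we have $\tr\bar P_t+|\bar K_t|+|\dd\bar P_t/\dd t|\leq c$. Moreover
\begin{align}\label{meanbound}
\sup_{t\leq\theta}|\bar m_t-X_t|\leq c\Big(1+|X_0|+\sup_{t\leq\theta}|N_t|\Big),
\end{align}
where $N$ is a continuous martingale with $N_0=0$ and quadratic variation at most $c$. In particular $\sup|N|$ has Gaussian tails.
\end{Lemma}
\begin{proof}
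By Cauchy--Schwarz, $|\bar G_t|$ and $\tr\Cov_Y[B_t(\bar X_t),\bar X_t]$ are at most $L\tr\bar P_t$. The last matrix in \eqref{riccati} has nonnegative trace. Thus $\dd\tr\bar P_t/\dd t\leq2L\tr\bar P_t+c$, which gives the first claim. With $\dd N_t:=\bar K_t\dd U_t-\Sigma_t(X_t)\dd\beta_t$ we have
\begin{align*}
\dd(\bar m_t-X_t)=\left(\E_Y[B_t(\bar X_t)]-B_t(X_t)+\bar K_t(H_t(X_t)-\bar h_t)\right)\dd t+\dd N_t .
\end{align*}
The drift is bounded by $c(1+|\bar m_t-X_t|)$, and Gr\"onwall's lemma yields \eqref{meanbound}.
\end{proof}

\subsection{An entropy bound for the covariance}

In \eqref{riccati} the singular drift removes all the variance $S$ that the correlated noise creates. This is why the eigenvalue estimate of \cite{ES} needs $a-S$ to be positive definite. We follow the entropy instead. Up to a bounded error, the singular drift removes no more entropy than the correlated noise creates. This is a form of the Cram\'er--Rao inequality.

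We use two classical facts about a smooth probability density $\rho$ on $\R^d$ with covariance $P$, the Gaussian maximum entropy bound and Stam's inequality (see \cite{Stam,DCT}):
\begin{align}\label{stam}
\mathcal E(\rho)\leq\frac12\log\left((2\pi e)^d\det P\right),\qquad
\int\frac{|\nabla\rho|^2}{\rho}\geq2\pi e\,d\;e^{-2\mathcal E(\rho)/d}.
\end{align}

\begin{Lemma}\label{lem:lower}
Let $D\not\equiv0$ and let (B) or (C) hold. Then almost surely $\bar P_t\succeq c^{-1}I$ for all $t\leq\theta$.
\end{Lemma}
\begin{proof}
Fix $Y$, so that $\theta$ and the coefficients of \eqref{centred} are deterministic. By Lemma \ref{lem:upper}, $b_t$ and $g_t$ are $c$-Lipschitz. The matrix $A_t$ is bounded on $[0,\theta]$, but so far only by a number that depends on $Y$.

\medskip
\textbf{Step 1:} We regularize. Mollify $b_t$ and $C_t$ in space at scale $\eps$, which does not increase their Lipschitz constants. Let $\xi^\eps$ solve \eqref{centred} with the mollified coefficients and the same $A_t,\bar m_t$. Its initial law is that of $\xi_0$, conditioned on $\{|\xi_0|\leq1/\eps\}$ and convolved with $\mathcal N(0,\eps I)$. For a suitable coupling of the initial values, Gr\"onwall's lemma gives
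\begin{align}\label{approx}
\sup_{t\leq\theta}\E_Y|\xi^\eps_t-\xi_t|^2\to0\qquad(\eps\to0).
\end{align}
The mollified equation generates a flow $\Phi_t$ of smooth diffeomorphisms. All spatial derivatives of $\Phi_t^{-1}$ have moments bounded uniformly in $t$ and $x$, and $\E_Y(1+|\Phi_t^{-1}(x)|)^{-p}=O((1+|x|)^{-p})$ for every $p$, see \cite[Chapter 4]{Kunita}. Hence the density
$\rho_t(x)=\E_Y[\rho_0(\Phi_t^{-1}(x))\det\nabla\Phi_t^{-1}(x)]$
of $\xi^\eps_t$ is positive and bounded in the Schwartz space, uniformly in $t$.

Since $\Gamma_t^\T\Gamma_t$ is an orthogonal projection, the diffusion matrix of $\xi^\eps$ is
\begin{align*}
a^\eps_t=\sigma_t\sigma_t^\T+D_tD_t^\T,\qquad \sigma_t(x):=\left(C^\eps_t(\bar m_t+x),\ \tilde C_t(I-\Gamma_t^\T\Gamma_t)\right).
\end{align*}

\textbf{Step 2:} We compute the entropy production, omitting the index $t$. Multiply the Fokker--Planck equation by $\log(\rho+\kappa)$, integrate in space and time, and let $\kappa\downarrow0$. The term quadratic in $\nabla\rho$ converges monotonically, and the others by dominated convergence. So $\mathcal E(\rho_t)$ is absolutely continuous, with
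\begin{align*}
\frac{\dd\mathcal E(\rho)}{\dd t}=\int\rho\dv b^\eps-\tr A+\frac12\int\frac{\nabla\rho\cdot\dv(a^\eps\rho)}{\rho}.
\end{align*}
For a column $\sigma_k$ of $\sigma$ we have $\dv(\sigma_k\sigma_k^\T\rho)=\sigma_k\dv(\rho\sigma_k)+\rho(\sigma_k\cdot\nabla)\sigma_k$. These two summands contribute
\begin{align*}
\int\frac{(\sigma_k\cdot\nabla\rho)\dv(\rho\sigma_k)}{\rho}&=\int\frac{|\dv(\rho\sigma_k)|^2}{\rho}-\int\dv(\rho\sigma_k)\dv\sigma_k,\\
\int\nabla\rho\cdot(\sigma_k\cdot\nabla)\sigma_k&=-\int\rho\tr\left[(\nabla\sigma_k)^2\right]+\int\dv(\rho\sigma_k)\dv\sigma_k,
\end{align*}
the second by two integrations by parts. As in similar computations in \cite{LBL}, only first derivatives of $\sigma$ remain. Therefore, with $c$ independent of $\eps$,
\begin{align}\label{production}
\frac{\dd\mathcal E(\rho)}{\dd t}\geq-c-\tr A+\frac12\int\frac{|D^\T\nabla\rho|^2}{\rho}+\frac12\sum_k\int\frac{|\dv(\rho\sigma_k)|^2}{\rho}.
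\end{align}

\textbf{Step 3:} We cancel $\tr A$. Put $\psi(x):=D^\T\bar P^{-1}x-\frac12g(x)$. Expanding $\int\rho\,|D^\T\nabla\log\rho+\psi|^2\geq0$ and integrating by parts gives
\begin{align*}
\frac12\int\frac{|D^\T\nabla\rho|^2}{\rho}\geq\int\rho\dv(D\psi)-\frac12\int\rho|\psi|^2\geq\tr\left[D^\T\bar P^{-1}D\right]-c-\frac12\int\rho|\psi|^2 .
\end{align*}
By \eqref{approx}, the last integral converges uniformly in $t$ to
\begin{align*}
\E_Y|\psi(\xi)|^2=\tr\left[D^\T\bar P^{-1}D\right]-\tr\left[D^\T\bar P^{-1}\bar G\right]+\frac14\E_Y|g(\xi)|^2 .
\end{align*}
Now $\E_Y|g(\xi)|^2\leq L^2\tr\bar P\leq c$ and $\tr A=\frac12\tr[D^\T\bar P^{-1}D]+\frac12\tr[D^\T\bar P^{-1}\bar G]$. So all terms containing $\bar P^{-1}$ cancel in \eqref{production}. For all $\eps$ below a threshold that may depend on $Y$, we obtain
\begin{align}\label{entropybound}
\frac{\dd\mathcal E(\rho_t)}{\dd t}\geq-c\qquad\text{for almost all }t\leq\theta .
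\end{align}

\textbf{Step 4:} Suppose that (B) holds. The entropies of the conditioned initial laws converge to that of $\eta_0$, and convolution does not decrease entropy. Thus \eqref{entropybound} gives $\mathcal E(\rho_t)\geq-c$ on $[0,\theta]$ for small $\eps$. By \eqref{stam} and \eqref{approx}, $\det\bar P_t\geq c^{-1}$. Together with $\tr\bar P_t\leq c$ this proves the claim.

Suppose that (C) holds. By Lemma \ref{lem:upper} we can decrease $t_0$, independently of $Y$, so that $\bar P_t\succeq\bar P_0/2$ for $t\leq t_0\wedge\theta$. It remains to treat the case $\theta>t_0$. On $[0,t_0]$ we have $|\tr A|\leq c$, and $a^\eps\succeq\alpha I/2$ for small $\eps$. Since $|\dv(\rho\sigma_k)|^2\geq\frac12|\sigma_k\cdot\nabla\rho|^2-c\rho^2$, inequality \eqref{production} gives
\begin{align*}
\frac{\dd\mathcal E(\rho)}{\dd t}\geq\frac\alpha8\int\frac{|\nabla\rho|^2}{\rho}-c .
\end{align*}
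By \eqref{stam}, the positive function $u_t:=e^{2\mathcal E(\rho_t)/d}$ satisfies $u'\geq\pi e\alpha/2-cu$. Hence $\mathcal E(\rho_{t_0})\geq-c$, whatever the initial entropy was. Now apply \eqref{entropybound} on $[t_0,\theta]$ and conclude as before.
\end{proof}

\subsection{Well posedness of the mean field equation}

General results for locally Lipschitz McKean--Vlasov equations, such as \cite{HLS}, require local bounds on the coefficients that fail near singular covariances. We follow \cite{ES} in localizing only through quantities that are constant on $\Omega^1$.

\begin{Thm}\label{thm:mf}
Under Assumption \ref{ass:main}, equation \eqref{mf} has a unique solution on $[0,T]$. It satisfies the bounds of Lemma \ref{lem:upper} with $\theta=T$, and $\bar P_t\succeq c^{-1}I$ if $D\not\equiv0$. If $\eta_0$ has a finite moment of order $p\geq2$, then
\begin{align}\label{ximoments}
\E_Y\Big[\sup_{t\leq T}|\bar X_t-\bar m_t|^p\Big]\leq c\qquad\text{almost surely}.
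\end{align}
\end{Thm}
\begin{proof}
Regard $\bar X_t$ as a random element of $L^2(\Omega^1;\R^d)$ and write \eqref{mf} as
\begin{align*}
\dd\bar X_t=F_t(\bar X_t)\dd t+\Sigma_t(\bar X_t)\dd\bar\beta_t+K_t(\bar X_t)\dd Y_t .
\end{align*}
Here $F_t$ maps $L^2(\Omega^1;\R^d)$ to itself and $K_t$ maps it to $\R^{d\times d_y}$. Let $\mathcal O_k$ be the set of elements with norm less than $k$ whose covariance has smallest eigenvalue greater than $1/k$. The second condition is omitted if $D\equiv0$. On $\mathcal O_k$ the maps $F_t,K_t$ are bounded and Lipschitz, uniformly in $t$. Choose a Lipschitz cutoff $\chi_k$, depending only on the norm and on this eigenvalue, that equals $1$ on $\mathcal O_k$ and $0$ outside $\mathcal O_{k+1}$. Then $\chi_kF_t$ and $\chi_kK_t$ are bounded and globally Lipschitz.

The equation with these coefficients has a unique solution $\bar X^{(k)}$. Indeed, until $|X|$ reaches a level $j$, the process $Y$ is a Brownian motion with bounded drift. Stopping at this time commutes with $\E_Y$, so the usual $L^2$ estimates give uniqueness and convergence of the Picard iterates up to this time. The iterates do not depend on $j$ and are adapted to $(\bar X_0,\bar\beta,Y)$, so we can let $j\to\infty$.

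Let $k$ be so large that $\bar X_0\in\mathcal O_k$, and let $\theta_k$ be the exit time of $\bar X^{(k)}$ from $\mathcal O_k$. It is a stopping time of $Y$, and $\bar X^{(k)}$ solves \eqref{mf} on $[0,\theta_k\wedge T]$. By Lemma \ref{lem:lower}, for large $k$ the exit cannot be caused by the eigenvalue condition. By Lemma \ref{lem:upper}, the supremum of the norm up to $\theta_k\wedge T$ is bounded in probability, uniformly in $k$. Hence $\Prob(\theta_k\leq T)\to0$.

By uniqueness for the truncated equations the $\bar X^{(k)}$ are consistent, and they define a solution on $[0,T]$. Any other solution solves the $k$-th truncated equation until it leaves $\mathcal O_k$, and so agrees with $\bar X^{(k)}$ up to $\theta_k\wedge T$. Finally we now have $|b_t(x)-A_tx|\leq c(1+|x|)$, so \eqref{ximoments} is the standard moment bound for \eqref{centred}.
\end{proof}

One might hope that an invertible $\bar P_0$ is enough, as it is for linear models. It is not.

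\begin{Lemma}\label{lem:counter}
There is a model with smooth coefficients, $H=0$ and invertible $\bar P_0$ for which \eqref{mf} has no solution.
\end{Lemma}
\begin{proof}
Let $d=2$, $T=2$, $C=0$, $\Gamma=1$, $B_t(x)=(0,\varphi_t\cos x_1)^\T$ and $\tilde C_t=(0,\nu_t)^\T$. Here $\varphi$ is smooth with support in $[0,1]$ and integral $1$, and $\nu$ is smooth, zero on $[0,1]$ and positive on $(1,2]$. Let $\bar X_0=(\chi,-\cos\chi)^\T$ with $\chi$ standard normal. Then $\bar P_0$ is invertible. The first coordinate of a solution is constant in time, and $\bar X_1=(\chi,0)^\T$.

After time $1$, equation \eqref{riccati} reads $\dd\bar P/\dd t=S-\Sym(S\bar P^+\bar P)$ wherever $\bar P^+$ is locally bounded. So $\bar P$ is constant on every component of $\{t>1:\det\bar P_t>0\}$. As the determinant vanishes at the left endpoint of such a component, this set is empty. Hence $\bar P_t=(1,q_t)^\T(1,q_t)$ for $t\geq1$, with $q_1=0$ and $|\bar P_t^+|\leq1$. The entries $(1,2)$ and $(2,2)$ of the equation are
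\begin{align*}
q'=-\frac{\nu^2q}{2(1+q^2)},\qquad (q^2)'=\frac{\nu^2}{1+q^2}.
\end{align*}
The first forces $q\equiv0$, which contradicts the second.
\end{proof}

\section{The well posedness of the EnKBF and the ensemble size}\label{sec:particle}

Put $n:=M-1$ and $\ell:=\min(d,n)$, the largest possible rank of $P^M$. If $D\equiv0$, the coefficients of \eqref{enkbf} are locally Lipschitz on the whole state space. Otherwise they are locally Lipschitz on the open set of ensembles for which $P^M$ has rank $\ell$.

\begin{Def}
Let $\zeta$ be the lifetime of the unique maximal strong solution of \eqref{enkbf} in the respective set. We put $\zeta=\infty$ if this solution exists on $[0,T]$, and $\zeta=0$ if the initial ensemble is not in the set. Suprema over $t<\zeta$ are restricted to $t\leq T$, and an empty supremum is $0$.
\end{Def}

We first exclude explosion. The Gr\"onwall exponent for the ensemble mean is $\int|K^M|\dd t$. By keeping the dissipative term in the covariance equation we bound it by the square root of the ensemble variance, up to a martingale. This is what will allow unbounded $H$ in section \ref{sec:chaos}. Exponential moments of the ensemble variance are also the main tool in \cite{Ertel}.

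\begin{Lemma}\label{lem:particle}
Almost surely the ensemble is bounded on $[0,\zeta)\cap[0,T]$. Thus $\zeta=\infty$ if $D\equiv0$. On $\{0<\zeta\leq T\}$ the $\ell$-th largest eigenvalue of $P^M_t$ tends to $0$ as $t\uparrow\zeta$. If $\eta_0$ has all exponential moments, then for every $p\geq1$
\begin{align}\label{crude}
\Big\|\sup_{t<\zeta}|X^1_t-X_t|\Big\|_p\leq c\sqrt M .
\end{align}
\end{Lemma}
\begin{proof}
Let $\Pi:=(P^M)^+P^M$. Since $\Pi G^M=G^M$, It\^o's formula gives
\begin{align}\label{empcov}
\begin{split}
\dd P^M&=\frac2n\sum_i\Sym\left[\left(B(X^i)\dd t+\Sigma(X^i)\dd\beta^i\right)(X^i-x^M)^\T\right]\\
&\phantom{=}+\frac1M\sum_ia(X^i)\dd t-\Sym\left[K^M(K^M)^\T\Pi\right]\dd t .
\end{split}
\end{align}
Here $B(X^i)$ may be replaced by $B(X^i)-B(x^M)$. So the drift and the diffusion coefficient of $P^M$ are bounded in terms of $\tr P^M$ alone. The last matrix has trace $|\Pi K^M|^2$. Therefore
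\begin{align*}
\mathcal V_t:=1+\tr P^M_t+\int_0^t|\Pi_sK^M_s|^2\dd s
\end{align*}
has drift at most $c\mathcal V$, and $\dd\langle\mathcal V\rangle\leq c\mathcal V\dd t$. By concavity $\dd\sqrt{\mathcal V}\leq c\sqrt{\mathcal V}\dd t+\dd N$ for a martingale $N$ with $\langle N\rangle\leq c$. Using also $K^M=\Pi K^M+(I-\Pi)D$, we get
\begin{align}\label{vbound}
v:=1\vee\sup_{t<\zeta}\sqrt{\mathcal V_t}\leq c\left(\sqrt{\mathcal V_0}+\sup|N|\right),\qquad\int_0^{\zeta\wedge T}|K^M_t|^2\dd t\leq cv^2 .
\end{align}
The difference $x^M-X$ has the drift $\frac1M\sum_iB(X^i)-B(X)+K^M(H(X)-h^M)$, which is bounded by $L(1+|K^M|)(|x^M-X|+v)$. Its martingale part $N'$ has quadratic variation at most $cv^2$. Since $\int(1+|K^M|)\dd t\leq cv$, Gr\"onwall's lemma gives
\begin{align}\label{ebound}
\sup_{t<\zeta}|x^M_t-X_t|\leq\left(|x^M_0-X_0|+v+\sup|N'|\right)e^{cv}.
\end{align}
As $|X^i-x^M|\leq\sqrt n\,v$, the ensemble is bounded. On $\{0<\zeta\leq T\}$, equation \eqref{empcov} shows that $P^M_t$ converges as $t\uparrow\zeta$. By maximality the limit has rank less than $\ell$.

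The function $s\mapsto\cosh(\lambda\sqrt s)$ is increasing and convex, and $\mathcal V_0\leq\frac1M\sum_i(1+2|X^i_0|^2)$. Hence $\E\cosh(\lambda\sqrt{\mathcal V_0})\leq\E\cosh(\lambda\sqrt{1+2|X_0|^2})$. If $\eta_0$ has all exponential moments, then by \eqref{vbound} so has $v$, uniformly in $M$. Now \eqref{crude} follows from \eqref{ebound} and the Burkholder--Davis--Gundy (BDG) inequality.
\end{proof}

For $B=H=0$, constant noise and $M>d$, the matrix $P^M$ is a Wishart-type process. In that case the sufficient condition below is the known criterion for not reaching the boundary \cite{Bru,MPS}. We use the log-determinant and McKean's argument as in those papers. The nonlinear terms add an unbounded drift, which we absorb by the law of the iterated logarithm.

\begin{Thm}\label{thm:particle}
Let $D\not\equiv0$ and let $P^M_0$ have rank $\ell$ almost surely.
\begin{itemize}
\item[(a)] Suppose that $\alpha I\preceq\underline a_t\preceq a_t(x)\preceq\overline a_t$ for all $t,x$, with $\alpha>0$ and deterministic matrices $\underline a_t,\overline a_t$. Suppose that for all $t$
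\begin{align}\label{threshold}
\overline a_t+(M-1)S_t\preceq
\begin{cases}
(M-1-d)\,\underline a_t&\text{if }M>d,\\
(d+1-M)\,\lambda_{\min}(\underline a_t)\,I&\text{if }M\leq d.
\end{cases}
\end{align}
Then $\zeta=\infty$ almost surely, and \eqref{enkbf} has a unique strong solution on $[0,T]$.
\item[(b)] Suppose that $a$ and $S$ are constant and $a$ is invertible. If $M\leq d$, suppose also that both are multiples of $I$. If \eqref{threshold} fails for $\underline a=\overline a=a$, then $\Prob(\zeta\leq T)>0$, whatever $B$, $H$ and $T$ are.
\end{itemize}
\end{Thm}

\begin{Rmk}
For $a=\alpha I$ and $S=sI$ with $s>0$, rank is lost with positive probability exactly when
\begin{align*}
|M-1-d|<1+(M-1)s/\alpha .
\end{align*}
For $s<\alpha$ this is a bounded window of ensemble sizes around $d+1$.
\end{Rmk}

\begin{Rmk}
The explicit bound on $M$ in the arXiv version of \cite{ES} does not always exclude a loss of rank. For $C=I$, $\tilde C=\kappa e_1$ and $\Gamma=1$ it reads $M-1>2(1+\sqrt d)(d+\kappa^2)$, whereas the exact condition is $M-1\geq(d+1)(1+\kappa^2)$. For $d=9$ and $\kappa=10$ the right-hand sides are $872$ and $1010$. The conclusion of \cite{ES} for sufficiently large $M$ is unaffected and follows from (a).
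\end{Rmk}

\begin{proof}[Proof of Theorem \ref{thm:particle}]
In this proof constants may depend on $M$.

\medskip
\textbf{Step 1:} We derive an equation for the log-determinant. Let $o_1^\T,\dots,o_M^\T$ be the rows of an $M\times n$ matrix whose columns are an orthonormal basis of $(1,\dots,1)^\perp$. Then $\sum_io_i=0$ and $\sum_io_io_i^\T=I$. Put
\begin{align*}
Z:=\sum_iX^io_i^\T,\qquad\mathbf b:=\sum_iB(X^i)o_i^\T,\qquad\mathbf h:=\sum_iH(X^i)o_i^\T .
\end{align*}
Then $nP^M=ZZ^\T$, $nG^M=Z\mathbf h^\T$ and $|\mathbf b|,|\mathbf h|\leq L|Z|$. Before $\zeta$ the $d\times n$ matrix $Z$ has full rank, and
\begin{align}\label{Zeq}
\dd Z=\left(\mathbf b-\tfrac12K^M\mathbf h-\tfrac n2K^MD^\T(Z^+)^\T\right)\dd t+\sum_i\Sigma(X^i)\dd\beta^io_i^\T .
\end{align}
Let $f(Z)$ be $\log\det ZZ^\T$ if $n\geq d$ and $\log\det Z^\T Z$ if $n<d$. Write $\Pi=ZZ^+$, $\Pi':=Z^+Z$ and $Q:=(Z^+)^\T Z^+=(ZZ^\T)^+$. Expanding $\log\det$ to second order gives in both cases
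\begin{align*}
f(Z+E)-f(Z)&=2\tr[Z^+E]+|(I-\Pi)EZ^+|^2+|Z^+E(I-\Pi')|^2\\
&\phantom{=}-\tr\left[(Z^+E)^2\right]+O(|E|^3).
\end{align*}
Since $nZ^+G^M=\Pi'\mathbf h^\T$, the drift in \eqref{Zeq} contributes $-n\tr[QS]+\omega$ to the drift of $f_t:=f(Z_t)$, where
\begin{align}\label{omega}
|\omega|\leq c\,(1+|Z|^3)\sqrt{\tr Q}.
\end{align}
With $a_i:=a(X^i)$, the It\^o correction is
\begin{align*}
\sum_i\left(\tr[(I-\Pi)a_i]\,|o_i^\T Z^+|^2+\tr[Qa_i]\,|(I-\Pi')o_i|^2-o_i^\T Z^+a_i(Z^+)^\T o_i\right).
\end{align*}
We bound $a_i$ by $\underline a$ in the first two terms and by $\overline a$ in the third. Summing over $i$, we obtain
\begin{align}\label{feq}
\dd f\geq\left(\tr[Q\mathcal M]+\omega\right)\dd t+\dd N,\qquad
\mathcal M:=\tr[(I-\Pi)\underline a]\,I+(n-\ell)\underline a-\overline a-nS,
\end{align}
with equality if $\underline a=a=\overline a$. The local martingale $\dd N=2\sum_io_i^\T Z^+\Sigma(X^i)\dd\beta^i$ satisfies
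\begin{align}\label{qv}
4\alpha\tr Q\,\dd t\leq\dd\langle N\rangle\leq c\tr Q\,\dd t .
\end{align}

\textbf{Step 2:} We prove (a). Condition \eqref{threshold} gives $\mathcal M\succeq0$. On $\{\zeta\leq T\}$, Lemma \ref{lem:particle} shows that $Z$ is bounded and that $f_t\to-\infty$ as $t\uparrow\zeta$. On the other hand, \eqref{omega}--\eqref{qv} and Cauchy--Schwarz in time give a finite random variable $\Xi$ with
\begin{align*}
f_t\geq f_0+N_t-\Xi\sqrt{\langle N\rangle_t},\qquad t<\zeta .
\end{align*}
Write $N$ as a Brownian motion evaluated at $\langle N\rangle$. If $\langle N\rangle_\zeta<\infty$, the right-hand side stays bounded. If $\langle N\rangle_\zeta=\infty$, its upper limit is $+\infty$ by the law of the iterated logarithm. Neither is compatible with $f_t\to-\infty$. Hence $\zeta=\infty$. Every solution of \eqref{enkbf} agrees with the maximal one before $\zeta$, which gives uniqueness.

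\medskip
\textbf{Step 3:} We prove (b). If $n\geq d$, then $\mathcal M$ is constant and $u^\T\mathcal Mu<0$ for some unit vector $u$. Put $P_*:=I-uu^\T$ and note that $Q/\tr Q\to uu^\T$ as $P^M\to P_*$. If $n<d$, then $\mathcal M$ is a constant negative multiple of $I$, and we let $P_*$ be any orthogonal projection of rank $\ell-1$. In both cases there is $\varrho>0$ such that $\tr[Q\mathcal M]\leq-c^{-1}\tr Q$ whenever $|P^M-P_*|\leq2\varrho$. By Young's inequality and \eqref{omega}--\eqref{qv} there is $\kappa>0$ such that, in this region,
\begin{align}\label{fdown}
\dd f\leq c\,\dd t+\dd N-2\kappa\,\dd\langle N\rangle .
\end{align}

Assume that $\zeta=\infty$ almost surely. Let $s:=T/2$ and $0<\eps<\varrho$. We claim that the event $E_\eps:=\{|P^M_s-P_*|<\eps\}$ has positive probability. The full rank $d\times n$ matrices form a connected open set if $n\neq d$. If $n=d$ there are two components, which are exchanged by changing the sign of a column, and this leaves $ZZ^\T$ unchanged. So, given $Z_0$, there is a smooth path $(z_t)_{t\leq s}$ of full rank matrices with $z_0=Z_0$ and $|z_sz_s^\T/n-P_*|<\eps$. In a thin tube around this path the drift in \eqref{Zeq} is bounded, and the noise is a nondegenerate Brownian motion. By Girsanov's theorem $Z$ stays in the tube with positive probability. This proves the claim.

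Next we choose $\delta\in(0,T/2]$ and $x>0$, independently of $\eps$, such that each of the events
\begin{align*}
\sup_{s\leq t\leq s+\delta}|P^M_t-P_*|\leq2\varrho,\qquad
\sup_{s\leq t\leq T}\left(N_t-N_s-\kappa(\langle N\rangle_t-\langle N\rangle_s)\right)\leq x
\end{align*}
has probability at least $3/4$ given $E_\eps$. For the first this is possible because the coefficients in \eqref{empcov} are bounded in the region considered. The second fails with probability at most $e^{-2\kappa x}$, by the exponential martingale inequality.

On the intersection of the three events, \eqref{fdown} gives $f_t\leq f_s+c-\kappa(\langle N\rangle_t-\langle N\rangle_s)$ for $s\leq t\leq s+\delta$. We also have $e^{f_s}\leq c\eps$, because the $\ell$-th eigenvalue of $P^M_s$ is less than $\eps$. The inequality of arithmetic and geometric means gives $\tr Q\geq\ell e^{-f/\ell}$. So by \eqref{qv}
\begin{align*}
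\delta\leq c\int_s^{s+\delta}e^{f_t/\ell}\,\dd\langle N\rangle_t\leq c\,e^{f_s/\ell}\leq c\,\eps^{1/\ell},
\end{align*}
with $c$ independent of $\eps$. For small $\eps$ this is a contradiction.
\end{proof}

We do not decide in general whether \eqref{enkbf} can be continued beyond $\zeta$. The following example shows that this can be impossible for every $M$, even though the mean field equation is well posed.

\begin{Rmk}\label{rmk:nosolution}
Let $d=1$, $B=H=C=0$, $\tilde C=\Gamma=1$ and $\eta_0=\mathcal N(0,1)$. By Theorem \ref{thm:particle}(b), $\Prob(\zeta\leq T/2)>0$ for every $M$. By \eqref{empcov}, a solution on $[0,T]$ would have a variance $P=P^M$ with drift $\mathbf 1_{\{P=0\}}$ and $\dd\langle P\rangle=4P\,\dd t/n$. By Tanaka's formula the local time of $P$ at $0$ is $2\int\mathbf 1_{\{P=0\}}\dd t$. By the occupation times formula it vanishes, since $\int\mathbf 1_{\{P>0\}}P^{-1}\dd\langle P\rangle<\infty$. So $P$ is a nonnegative local martingale that spends no time at $0$. But a nonnegative local martingale stays at $0$ once it gets there. Hence no solution on $[0,T]$ exists.
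\end{Rmk}

\section{Propagation of chaos at the optimal rate}\label{sec:chaos}

We use the synchronous coupling of \cite{LS,ES}. Let $\bar X^i$ be the solution of \eqref{mf} driven by $(X^i_0,\beta^i)$ and $Y$. Under $\E_Y$ these processes are independent and identically distributed. Put
\begin{align*}
r^i_t:=X^i_t-\bar X^i_t,\qquad\Delta_t:=\Big(\frac1M\sum_{i=1}^M|r^i_t|^2\Big)^{1/2}.
\end{align*}

\subsection{Convergence rates}

In view of Remark \ref{rmk:nosolution}, a general statement has to involve the lifetime $\zeta$. Recall that $\zeta=\infty$ if $D\equiv0$ or if Theorem \ref{thm:particle}(a) applies.

\begin{Thm}\label{thm:chaos}
Let Assumption \ref{ass:main} hold.
\begin{itemize}
\item[(a)] As $M\to\infty$, $\Prob(\zeta\leq T)\to0$ and $\sup_{t<\zeta}\Delta_t\to0$ in probability.
\item[(b)] If $\eta_0$ has a finite fourth moment, the family $\big(\sqrt M\sup_{t<\zeta}\Delta_t\big)_{M\geq2}$ is tight.
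\item[(c)] If $\eta_0$ has all exponential moments, then for every $p\geq1$ and all $M\geq2$
\begin{align*}
\Big\|\sup_{t<\zeta}|X^1_t-\bar X^1_t|\Big\|_p\leq\frac c{\sqrt M},\qquad\Prob(\zeta\leq T)\leq\frac c{M^p}.
\end{align*}
\end{itemize}
\end{Thm}

We stop the system when its covariance deviates from the limit, and use the stopped estimate itself to show that stopping is rare. Vaes \cite{Vaes} used this device for the ensemble Langevin sampler, and it goes back to \cite{HMS}. The additional difficulty here is the unbounded factor $H_t(X_t)-\bar h_t$. We do not stop it. It enters the estimate only linearly, and we put it into a weight that is constant on $\Omega^1$.

\begin{proof}
\textbf{Step 1:} We bound the sampling errors. Let $\bar x^M,\bar h^M,\bar P^M,\bar G^M$ be the empirical moments formed from the $\bar X^i$. Put $\xi^i:=\bar X^i-\bar m$ and
\begin{align*}
\eps^0_t:=|\bar x^M_t-\bar m_t|+|\bar P^M_t-\bar P_t|,\qquad\eps_t:=\eps^0_t+|\bar h^M_t-\bar h_t|+|\bar G^M_t-\bar G_t| .
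\end{align*}
By \eqref{ximoments} and the law of large numbers, applied also in the space of continuous paths, almost surely $\sup_t\eps^0_t\to0$, and $\eps_t\to0$ for each fixed $t$. If $p\geq2$ and $\eta_0$ has a finite moment of order $2p$, then
\begin{align}\label{sampling}
\E_Y\Big[\sup_{t\leq T}(\eps^0_t)^p\Big]+\sup_{t\leq T}\E_Y[\eps_t^p]\leq cM^{-p/2}.
\end{align}
For fixed $t$ this is the Marcinkiewicz--Zygmund inequality, combined with \eqref{ximoments} and $|H_t(\bar X^i_t)-\bar h_t|\leq c(1+|\xi^i_t|)$. For the supremum, note that by \eqref{centred} the processes $\xi^i$ and $\xi^i(\xi^i)^\T-\bar P$ are centred It\^o processes under $\E_Y$. Their initial values, drifts and diffusion coefficients have $p$-th moments at most $c$. We apply the Marcinkiewicz--Zygmund inequality to the averages of the initial values and of the drifts, and the BDG inequality to the average of the orthogonal martingale parts.

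\medskip
\textbf{Step 2:} We localize. If $D\not\equiv0$, use Theorem \ref{thm:mf} to choose a constant $\delta>0$ with $\bar P_t\succeq2\delta I$. Otherwise let $\delta:=1$. Define
\begin{align*}
\tau:=\inf\left\{t\leq T~:~t<\zeta,\ |P^M_t-\bar P_t|+\eps^0_t\geq\delta\right\},
\end{align*}
with $\inf\emptyset=\infty$, except that $\tau:=0$ if $\zeta=0$. By Lemma \ref{lem:particle}, $\{\zeta\leq T\}\subset\{\tau\leq T\}$.

Before $\tau$ the quantities $P^M$, $\bar P^M$, $K^M$, $D^\T(P^M)^+$, $\frac1M\sum_i|\xi^i|^2$ and $\eps$ are bounded by $c$. Cauchy--Schwarz gives
\begin{align}\label{covdiff}
|P^M-\bar P^M|+|G^M-\bar G^M|\leq c\left(\sqrt{\tr P^M}+\sqrt{\tr\bar P^M}\right)\Delta .
\end{align}
Thus before $\tau$
\begin{align}\label{momdiff}
|x^M-\bar m|+|h^M-\bar h|+|K^M-\bar K|+\left|D^\T\left((P^M)^+-\bar P^+\right)\right|\leq c(\Delta+\eps).
\end{align}
Let $\Delta^*:=\sup_{t\leq\tau\wedge T}\Delta_t$. By \eqref{covdiff},
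\begin{align}\label{exit}
\delta\leq c\Delta^*+2\sup_{t\leq T}\eps^0_t\qquad\text{on }\{\tau\leq T\}.
\end{align}
This includes the case $\tau=0$, since $P^M_0=\bar P^M_0$ and since $\zeta=0$ implies $|P^M_0-\bar P_0|\geq2\delta$.

\medskip
\textbf{Step 3:} We prove a weighted estimate. Put $\mathcal I_t:=H_t(X_t)-\bar h_t$, so that $\dd Y_t-\bar h_t\dd t=\mathcal I_t\dd t+\dd U_t$. Subtracting \eqref{mf} from \eqref{enkbf} and using \eqref{momdiff}, we find before $\tau$
\begin{align}\label{req}
\begin{split}
\dd r^i&=F^i\dd t+(K^M-\bar K)(\mathcal I\,\dd t+\dd U)+\left(\Sigma(X^i)-\Sigma(\bar X^i)\right)\dd\beta^i,\\
|F^i|&\leq c|r^i|+c(\Delta+\eps)(1+|\xi^i|).
\end{split}
\end{align}
Hence $\Delta^2$ has drift at most $c(1+|\mathcal I|)(\Delta+\eps)^2$, and $\dd\langle\Delta^2\rangle\leq c\Delta^2(\Delta+\eps)^2\dd t$. For an even integer $p\geq2$, It\^o's formula and Young's inequality give a constant $c_p$ and a local martingale $N$ with
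\begin{align*}
\dd\Delta^p\leq(\Delta^p+\eps^p)\,\dd\Lambda+\dd N,\qquad\Lambda_t:=c_p\int_0^t(1+|\mathcal I_s|)\dd s .
\end{align*}
The process $\Lambda$ is finite, does not depend on $M$, and is constant on $\Omega^1$. By localization and Fatou's lemma, every stopping time $\theta\leq\tau\wedge T$ satisfies
\begin{align*}
\E\left[e^{-\Lambda_\theta}\Delta_\theta^p\right]\leq\mathfrak e_p:=\E\int_0^{\tau\wedge T}\eps_t^p\,e^{-\Lambda_t}\dd\Lambda_t .
\end{align*}
Stopping when $e^{-\Lambda}\Delta^p$ first reaches $x^p$, we deduce
\begin{align}\label{weak}
\Prob\left(e^{-\Lambda_T/p}\Delta^*\geq x\right)\leq\mathfrak e_p\,x^{-p},\qquad x>0.
\end{align}
The measure $e^{-\Lambda}\dd\Lambda$ has mass at most $1$. So $\mathfrak e_2\to0$ by Step 1 and bounded convergence. If $\eta_0$ has a moment of order $2p$, we integrate over $\Omega^1$ first, and \eqref{sampling} gives $\mathfrak e_p\leq cM^{-p/2}$.

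Take $p=2$ in \eqref{weak}. Then $\Delta^*\to0$ in probability, so $\Prob(\tau\leq T)\to0$ by \eqref{exit}. If the fourth moment is finite, $\sqrt M\Delta^*$ is tight. This proves (a) and (b).

\medskip
\textbf{Step 4:} Let $\eta_0$ have all exponential moments. Since $|\mathcal I|\leq c(1+|\bar m-X|)$, the same holds for $\sup|\mathcal I|$ and $\Lambda_T$ by \eqref{meanbound}. For even $p\geq4$, \eqref{weak} gives $\|e^{-\Lambda_T/p}\Delta^*\|_{p/2}\leq cM^{-1/2}$. By H\"older's inequality $\|\Delta^*\|_{p/4}\leq cM^{-1/2}$. As $p$ is arbitrary, this together with \eqref{sampling} and \eqref{exit} shows that
\begin{align}\label{allp}
\|\Delta^*\|_p\leq cM^{-1/2}\quad\text{and}\quad\Prob(\tau\leq T)\leq cM^{-p}\qquad\text{for every }p\geq1.
\end{align}
For $p\geq2$ let $\phi(t):=\|\sup_{s\leq t\wedge\tau}|r^1_s|\|_p^2$, which is finite because $|r^1|\leq\sqrt M\Delta$. By \eqref{req} and the BDG inequality,
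\begin{align*}
\phi(t)\leq c\int_0^t\phi(s)\dd s+c\int_0^T\left\|(\Delta^*+\eps_s)(1+|\xi^1_s|+|\mathcal I_s|)\right\|_p^2\dd s .
\end{align*}
The last term is at most $c/M$ by H\"older's inequality. Thus $\phi(T)\leq c/M$.

Finally $|r^1|\leq|X^1-X|+|X-\bar m|+|\xi^1|$. So \eqref{crude}, \eqref{meanbound}, \eqref{ximoments} and \eqref{allp} give
\begin{align*}
\Big\|\mathbf 1_{\{\tau\leq T\}}\sup_{t<\zeta}|r^1_t|\Big\|_p\leq c\sqrt M\;\Prob(\tau\leq T)^{1/(2p)}\leq cM^{-1/2}.
\end{align*}
This proves (c).
\end{proof}

\subsection{Optimality of the rate and of the moment conditions}

The law of large numbers alone would suggest that polynomial moments suffice in Theorem \ref{thm:chaos}(c). They do not. When the signal starts far from the ensemble, the filter can amplify its sampling error by a factor that is exponential in $|X_0|$.

\begin{Thm}\label{thm:sharp}
Let $T>0$ and let $\eta_0$ have a finite second moment and infinite support. Put $B=C=\tilde C=0$, $d_y=1$ and $\Gamma=1$. There is a smooth Lipschitz function $H$ for which the following hold.
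\begin{itemize}
\item[(a)] $\liminf_{M\to\infty}\sqrt M\,\E\Delta_T>0$.
\item[(b)] If the fourth moment of $\eta_0$ is infinite, then $\sqrt M\Delta_T\to\infty$ in probability.
\item[(c)] If some exponential moment of $\eta_0$ is infinite, then $\sqrt M\,\E\Delta_T\to\infty$.
\end{itemize}
\end{Thm}

Since $\E\Delta_T\leq\|r^1_T\|_2$, the rate in Theorem \ref{thm:chaos} is optimal. The hypotheses in its parts (b) and (c) are necessary for the conclusions to hold for all models.

\begin{proof}
Choose a coordinate whose marginal has infinite support. If possible choose it with infinite fourth moment, and failing that, if possible, with an infinite exponential moment. We let $H$ depend on this coordinate only. It then forms a closed system, so we may assume $d=1$.

Let $\vartheta$ be the covariance of $X_0$ and $\sqrt{1+X_0^2}$, divided by the variance of $X_0$. Since $\sqrt{1+x^2}$ strictly decreases distances, $|\vartheta|<1$. For $\lambda>0$ put
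\begin{align*}
H(x):=\lambda\left(\sqrt{1+x^2}-\vartheta x\right)\geq\lambda(1-|\vartheta|)|x| .
\end{align*}
Then $\Cov[X_0,H(X_0)]=0$. Hence $\bar X^i_t=X^i_0$ is the solution of \eqref{mf}, and $\bar G^M_T=K^M_0$. By \eqref{covdiff},
\begin{align}\label{lowerK}
|K^M_T-K^M_0|\leq c\left(\sqrt{P^M_T}+\sqrt{P^M_0}\right)\Delta_T .
\end{align}

Write $[\varphi,\psi]_t$ for the sample covariance of the values $\varphi(X^i_t)$ and $\psi(X^i_t)$, so that $K^M=[x,H]$. The differences $X^i-x^M$ have finite variation, and It\^o's formula gives $\dd K^M=K^M(u^M\dd Y+w^M\dd t)$ with
\begin{align*}
u^M:=[x,H'],\qquad w^M:=\tfrac12\left(K^M[x,H'']-[H,H]-[x,HH']-h^Mu^M\right).
\end{align*}
The functions $H,H',H'',HH'$ are Lipschitz. By Theorem \ref{thm:chaos}(a) and the law of large numbers, $P^M$, $u^M$ and $w^M$ therefore converge to constants, uniformly in time and in probability. Call the last two limits $u$ and $w$. Then
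\begin{align*}
u=\lambda u_0,\qquad u_0:=\Cov\Big[X_0,\,X_0/\sqrt{1+X_0^2}\Big]>0 .
\end{align*}
Solving the linear equation for $K^M$, we get $K^M_T=K^M_0\mathcal Z^M$, where in probability
\begin{align*}
\mathcal Z^M\to\mathcal Z:=\exp\left(uTH(X_0)+uV_T+(w-u^2/2)T\right).
\end{align*}
The variable $\mathcal Z$ is independent of the initial ensemble, and $\mathcal Z\neq1$ almost surely.

Up to a factor tending to $1$ and an error tending to $0$ in probability, $\sqrt MK^M_0$ equals
\begin{align*}
\mathcal S_M:=M^{-1/2}\sum_{i=1}^M\chi_i,\qquad\chi_i:=(X^i_0-\bar m_0)(H(X^i_0)-\bar h_0).
\end{align*}
The $\chi_i$ are centred. They are not almost surely zero, because $H$ is strictly convex and the support of $\eta_0$ is infinite. Their variance is finite exactly when the fourth moment of $\eta_0$ is.

If the variance is finite, $\mathcal S_M$ converges in law to a nondegenerate Gaussian variable $\mathcal G$. Then \eqref{lowerK} and Fatou's lemma give
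\begin{align*}
\liminf_{M\to\infty}\sqrt M\,\E\Delta_T\geq c^{-1}\,\E|\mathcal G|\;\E|\mathcal Z-1|>0 .
\end{align*}
Moreover $uTH(X_0)\geq\lambda^2u_0T(1-|\vartheta|)|X_0|$. If some exponential moment is infinite, the right-hand side is therefore infinite for large $\lambda$.

If the variance is infinite, let $\phi$ be the characteristic function of $\chi_1$. For $s\neq0$, Fatou's lemma gives
\begin{align*}
M\left(1-|\phi(s/\sqrt M)|^2\right)=M\,\E\left[1-\cos\left(s(\chi_1-\chi_2)/\sqrt M\right)\right]\to\infty .
\end{align*}
So $\E e^{is\mathcal S_M}\to0$. Integrating over $s$ against the standard normal law shows $\E e^{-\mathcal S_M^2/2}\to0$, that is, $|\mathcal S_M|\to\infty$ in probability. By \eqref{lowerK}, $\sqrt M\Delta_T\to\infty$ in probability. This proves (b), and also (a) and (c) in this case.
\end{proof}

\end{document}
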